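\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Strong convergence of the increment-tamed scheme]
{A short proof of strong convergence of the increment-tamed Euler--Maruyama scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hutzenthaler and Jentzen proved that the increment-tamed Euler--Maruyama
scheme converges strongly for stochastic differential equations with locally
Lipschitz continuous coefficients and a suitable Lyapunov-type function.
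We give a self-contained proof in three short lemmas. The main idea is to cap
the Lyapunov-type function at a level that depends on the step size. The capped
function satisfies a one-step Lyapunov inequality on the whole space and still
controls the approximations, so no analysis of rare events is needed. The
proof also brings the supremum over time inside the expectation and enlarges
the range of admissible moments.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this note is the strong convergence theorem of Hutzenthaler \&
Jentzen~\cite[Theorem~3.15]{HJ} for stochastic differential equations (SDEs)
whose coefficients may grow faster than linearly. We work in their setting.
Fix $T\in(0,\infty)$, $d,m\in\N$, a probability space
$(\Omega,\mathcal F,\P)$ with a filtration $(\mathcal F_t)_{t\in[0,T]}$
satisfying the usual conditions, and an $m$-dimensional standard
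$(\mathcal F_t)$-Brownian motion $W$. The coefficients
$\mu\colon D\to\R^d$ and $\sigma\colon D\to\R^{d\times m}$ are locally
Lipschitz continuous on a non-empty open set $D\subset\R^d$. We are given an
adapted $D$-valued process $X$ with continuous paths which solves
\begin{equation}
\label{eq:SDE}
  X_t=X_0+\int_0^t\mu(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,
  \qquad t\in[0,T].
\end{equation}
Approximations may leave $D$, so we also fix Borel measurable extensions
$\bar\mu$ and $\bar\sigma=(\bar\sigma_1,\dots,\bar\sigma_m)$ of $\mu$ and
$\sigma$ to $\R^d$.

Growth is measured by a Lyapunov-type function $V\in C^2(\R^d,[1,\infty))$
with locally Lipschitz continuous second derivative. We assume that there are
$p\in[3,\infty)$ and $c,\gamma_0,\gamma_1\in[0,\infty)$ such that
\begin{equation}
\label{eq:V}
  \|V^{(i)}(x)\|\le c\,V(x)^{1-i/p},\qquad i\in\{1,2,3\},
\end{equation}
for Lebesgue-almost all $x\in\R^d$, and such that
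\begin{gather}
\label{eq:gen}
  (\mathcal GV)(x):=V'(x)\bar\mu(x)
  +\frac12\sum_{k=1}^m V''(x)\big(\bar\sigma_k(x),\bar\sigma_k(x)\big)
  \le c\,V(x),
\\
\label{eq:growth}
  \|\bar\mu(x)\|\le c\,V(x)^{(\gamma_0+1)/p},\qquad
  \|\bar\sigma(x)\|\le c\,V(x)^{(\gamma_1+2)/(2p)}
\end{gather}
for all $x\in\R^d$. The regularity of $V$ together with \eqref{eq:V} is the
condition $V\in C^3_p(\R^d,[1,\infty))$ of~\cite{HJ}.

Under these assumptions the moments of the Euler--Maruyama approximations can
diverge (see Theorem~2.1 in~\cite{HJK11}). The increment-tamed scheme
of~\cite{HJ} shortens each Euler--Maruyama increment to length at most $1/h$,
where $h:=T/N$ is the step size and $N\in\N$. Explicitly, with
$\Pi_h(z):=z/\max(1,h\|z\|)$, it is given by $Y_0^N:=X_0$ and
\begin{equation}
\label{eq:scheme}
  Y^N_{n+1}:=Y^N_n+\Pi_h\Big(\bar\mu(Y^N_n)\,h
  +\bar\sigma(Y^N_n)\big(W_{(n+1)h}-W_{nh}\big)\Big)
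\end{equation}
for $n\in\{0,\dots,N-1\}$. We write $\bar Y^N$ for the piecewise linear
interpolation with $\bar Y^N_{nh}=Y^N_n$. Theorem~3.15 in~\cite{HJ} states that
if $X_0$ has finite moments of all orders, then
\begin{equation}
\label{eq:HJ}
  \sup_{t\in[0,T]}\E\big[\|X_t\|^q\big]<\infty
  \qquad\text{and}\qquad
  \lim_{N\to\infty}\sup_{t\in[0,T]}\E\big[\|X_t-\bar Y^N_t\|^q\big]=0
\end{equation}
for every $q\in(0,\infty)$ with
\begin{equation}
\label{eq:HJrange}
  q<\frac{p}{2\gamma_1+4\max(\gamma_0,\gamma_1,1/2)}-\frac12
  \quad\text{and}\quad
  \limsup_{r\searrow q}\sup_{x\in\R^d}\frac{\|x\|^r}{V(x)}<\infty .
\end{equation}
Theorem~\ref{thm:main} below contains this result (see
Corollary~\ref{cor:HJ}) and strengthens it in three ways. The suprema in
\eqref{eq:HJ} move inside the expectations, the initial value only has to
satisfy $\E[V(X_0)]<\infty$, and the first condition in \eqref{eq:HJrange} is
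relaxed to $q<p/(2\gamma)$, where
\begin{equation}
\label{eq:gamma}
  \gamma:=\max(1,\,2\gamma_0,\,3\gamma_1).
\end{equation}

The only earlier proof of \eqref{eq:HJ} in this generality that we know of is
the original one. Related arguments exist for other schemes.
Sabanis~\cite{Sab} gives a short treatment of drift-tamed schemes when the
diffusion coefficient grows at most linearly. Lemma~3.1 in Tretyakov \&
Zhang~\cite{TZ} bounds the moments of a balanced scheme by expanding a power of
the norm and estimating rare events. Szpruch \& Zhang~\cite[Section~2]{SZ} and
Li, Mao \& Yang~\cite[Section~3]{LMY} use Taylor expansions of general
Lyapunov-type functions. They modify the coefficients or project the state in
such a way that a Lyapunov inequality for $V$ itself holds at every step.
Recently, Johnston \& Monmarch\'e~\cite{JM} and Johnston~\cite{J} obtained
convergence rates for SDEs with additive noise and one-sided Lipschitz
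continuous drift. They stop the scheme when a Lyapunov-type function becomes
large and estimate the probability of stopping by a maximal inequality.

From~\cite{HJ} we keep the plan of combining integrability with convergence in
probability. We also keep two ideas which are credited there to Bou-Rabee \&
Hairer~\cite{BH} and to Hutzenthaler, Jentzen \& Kloeden~\cite{HJK12},
respectively: to prove a Lyapunov inequality only on a sublevel set that grows
as $h$ decreases, and to complement it with a crude a priori bound. The proof
in~\cite{HJ} carries out this plan through more than twenty intermediate
results, many of which also serve other schemes. Three observations replace
them here.

First, on the relevant sublevel set, taming affects only increments that are
so large that the Taylor remainder absorbs every other term. Hence the
one-step estimate (Lemma~\ref{lem:step}) can be proved directly for
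\eqref{eq:scheme}. There is no need to analyze the Euler--Maruyama scheme and
then compare the two schemes, as in Subsections~2.2.1 and~2.2.2 of~\cite{HJ}.

Second, and this is the main point, the capped function
$V_h:=\min(V,h^{-p/\gamma})$ satisfies the one-step estimate \emph{everywhere},
because it cannot increase from its maximal value. Moreover, the scheme cannot
travel farther than $Th^{-2}$, so $V_h$ still dominates a power of its norm.
This gives a uniform tail bound (Lemma~\ref{lem:tail}) without exceptional
events, stopping times or a bootstrap argument, and it replaces the rare event
theory in Section~2.1 of~\cite{HJ}. Taking the minimum with a constant is a
classical operation on supermartingales and superharmonic functions, but we
have not seen it used for this purpose.

Third, with probability close to one the tamed approximations are
\emph{equal} to the Euler--Maruyama approximations for cut-off coefficients.
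Convergence in probability (Lemma~\ref{lem:prob}) then follows from the
textbook Gronwall estimate, without the consistency theory in Sections~3.2
and~3.3 of~\cite{HJ}.

Section~\ref{sec:int} contains the first two lemmas. Section~\ref{sec:conv}
contains the third and the theorem, and Section~\ref{sec:ex} gives an example.

\subsection{Notation}
The setting \eqref{eq:SDE}--\eqref{eq:scheme}, the abbreviation $h=T/N$ and
the definition \eqref{eq:gamma} are in force throughout. We write $\|\cdot\|$
for Euclidean norms and for the associated norms of linear and multilinear
maps. The letter $C$ denotes finite deterministic constants which may change
from line to line but never depend on $N$ or on the variables $n,s,t,x,z,R$.
Results of~\cite{HJ} are quoted from the arXiv version, and none of them is
used in our proofs.

\section{Integrability properties of the approximations}
\label{sec:int}

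\subsection{A one-step estimate}
For $i\in\{1,2\}$ the bound \eqref{eq:V} holds at every point, by continuity.
In particular, the derivative of $V^{1/p}$ is bounded by $c/p$. Thus $V^{1/p}$
is globally Lipschitz continuous, and
\begin{equation}
\label{eq:shift}
  V(x+z)\le C\big(V(x)+\|z\|^p\big)
\end{equation}
for all $x,z\in\R^d$ (cf.\ Lemma~2.12 in~\cite{HJ}). The next lemma sharpens
Corollary~2.20 in~\cite{HJ}. The use of Taylor's formula and the powers of $h$
in \eqref{eq:small} are as in Szpruch \& Zhang~\cite[Section~2.1]{SZ}.

\begin{lemma}[Lyapunov inequality on a sublevel set]
\label{lem:step}
There is a real number $\rho\in[0,\infty)$ such that
\begin{equation}
\label{eq:step}
  \E\Big[V\Big(x+\Pi_h\big(\bar\mu(x)h+\bar\sigma(x)W_h\big)\Big)\Big]
  \le e^{\rho h}\,V(x)
\end{equation}
for all $N\in\N$ and all $x\in\R^d$ with $V(x)\le h^{-p/\gamma}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
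Put $u:=V(x)^{1/p}$, so that $1\le u\le u^\gamma\le 1/h$. We claim that
\begin{equation}
\label{eq:taylor}
  V\big(x+\Pi_h(z)\big)\le V(x)+V'(x)z+\tfrac12V''(x)(z,z)
  +C\big(u^{p-3}\|z\|^3+\|z\|^p\big)
\end{equation}
for all $z\in\R^d$. Suppose first that $\|z\|<u$. Then $\Pi_h(z)=z$. On the
open ball of radius $u$ around $x$ we have $V\le Cu^p$ by \eqref{eq:shift},
and hence $\|V'''\|\le Cu^{p-3}$ almost everywhere by \eqref{eq:V} and
$p\ge3$. The locally Lipschitz continuous function $V''$ therefore has
Lipschitz constant at most $Cu^{p-3}$ on this ball, and Taylor's formula gives
\eqref{eq:taylor}. Suppose next that $\|z\|\ge u$. Then \eqref{eq:V},
\eqref{eq:shift} and $\|\Pi_h(z)\|\le\|z\|$ bound each of the four terms
involving $V$ in absolute value by $C\|z\|^p$, so \eqref{eq:taylor} holds
again.

We apply \eqref{eq:taylor} to $\Delta:=\bar\mu(x)h+\bar\sigma(x)W_h$. The
definition of $\gamma$ gives $u^{\gamma_0}\le h^{-1/2}$ and
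$u^{\gamma_1/2}\le h^{-1/6}$, so \eqref{eq:growth} yields
\begin{equation}
\label{eq:small}
  h\,\|\bar\mu(x)\|\le c\,h^{1/2}u
  \qquad\text{and}\qquad
  h^{1/2}\|\bar\sigma(x)\|\le c\,h^{1/3}u .
\end{equation}
Since $h\le1$, it follows that
$\E[\|\Delta\|^k]\le Ch^{k/3}u^k\le Chu^k$ for $k\in\{3,p\}$. The last term
of \eqref{eq:taylor} thus has expectation at most $Chu^p$. Furthermore,
\eqref{eq:V}, \eqref{eq:gen} and \eqref{eq:small} show that
\begin{equation*}
\begin{split}
  \E\big[V'(x)\Delta+\tfrac12V''(x)(\Delta,\Delta)\big]
  &=h\,(\mathcal GV)(x)+\tfrac12V''(x)\big(h\bar\mu(x),h\bar\mu(x)\big)
\\
  &\le Chu^p .
\end{split}
\end{equation*}
As $u^p=V(x)$, the left side of \eqref{eq:step} is at most
$(1+Ch)V(x)\le e^{Ch}V(x)$. This proves Lemma~\ref{lem:step}.
\end{proof}

\subsection{Tail bounds from a capped Lyapunov-type function}
We use the maximal inequality, which says that every non-negative
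supermartingale $S_0,\dots,S_N$ satisfies
\begin{equation}
\label{eq:max}
  \P\Big[\max_{0\le n\le N}S_n\ge\lambda\Big]\le\frac{\E[S_0]}{\lambda}
\end{equation}
for all $\lambda\in(0,\infty)$. Its application to Lyapunov-type functions is
classical; see, e.g., Kushner~\cite{Kus}.

\begin{lemma}[Uniform tail bound]
\label{lem:tail}
Assume that $\E[V(X_0)]<\infty$, and let $r\in(0,p/(2\gamma)]$ satisfy
$\sup_{x\in\R^d}\|x\|^r/V(x)<\infty$. Then
\begin{equation}
\label{eq:tail}
  \P\Big[\sup_{t\in[0,T]}\|\bar Y^N_t\|>R\Big]\le C R^{-r}
\end{equation}
for all $R\in(0,\infty)$ and all $N\in\N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $V_h:=\min(V,h^{-p/\gamma})$. Then
\begin{equation}
\label{eq:capped}
  \E\Big[V_h\Big(x+\Pi_h\big(\bar\mu(x)h+\bar\sigma(x)W_h\big)\Big)\Big]
  \le e^{\rho h}\,V_h(x)
\end{equation}
for \emph{all} $x\in\R^d$. Indeed, if $V(x)\le h^{-p/\gamma}$, this follows
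from Lemma~\ref{lem:step} and $V_h\le V$. Otherwise $V_h(x)$ is the maximum of
$V_h$ and there is nothing to prove. Since $W_{(n+1)h}-W_{nh}$ is independent
of $\mathcal F_{nh}$, inequality \eqref{eq:capped} shows that
\[
  S_n:=V(X_0)+e^{-\rho nh}\,V_h(Y^N_n),\qquad n\in\{0,\dots,N\},
\]
is a non-negative $(\mathcal F_{nh})$-supermartingale with
$\E[S_0]\le2\,\E[V(X_0)]$.

Each of the $T/h$ steps of the scheme has length at most $1/h$, so
$\|Y^N_n\|\le\|X_0\|+Th^{-2}$. Also $h^{-2r}\le Ch^{-p/\gamma}$, because
$2r\le p/\gamma$ and $h\le T$. Together with $\|x\|^r\le CV(x)$, this gives
\[
  \|Y^N_n\|^r
  \le C\min\big(V(Y^N_n),\,V(X_0)+h^{-p/\gamma}\big)
  \le C\big(V(X_0)+V_h(Y^N_n)\big)
  \le C S_n .
\]
Since $\sup_t\|\bar Y^N_t\|=\max_n\|Y^N_n\|$, the bound \eqref{eq:tail} now
follows from \eqref{eq:max}. This proves Lemma~\ref{lem:tail}.
\end{proof}

\section{Convergence properties of the approximations}
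\label{sec:conv}

In this section we abbreviate the error by
$\mathcal E_N:=\sup_{t\in[0,T]}\|X_t-\bar Y^N_t\|$.

\subsection{Convergence in probability}
The next lemma does not involve $V$. Its proof is the usual localization
argument for the Euler--Maruyama scheme (cf.\ Gy\"ongy \& Krylov~\cite{GK},
Gy\"ongy~\cite{G} and Higham, Mao \& Stuart~\cite{HMS}), combined with the fact
that taming is inactive along a bounded path once $h$ is small.

\begin{lemma}[Convergence in probability]
\label{lem:prob}
For every $\delta\in(0,\infty)$ we have
$\lim_{N\to\infty}\P[\mathcal E_N>\delta]=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Let $K\subset D$ be non-empty and compact. Choose $\varepsilon\in(0,\delta)$
so small that $K':=\{x\in\R^d\colon\dist(x,K)\le\varepsilon\}$ lies in $D$.
Choose a smooth function $\chi$ with compact support in $D$ which equals $1$
on $K'$. Then $a:=\chi\bar\mu$ and $b:=\chi\bar\sigma$ are bounded and globally
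Lipschitz continuous. In this proof $C$ may depend on $a$ and $b$. With
$\underline s:=h\lfloor s/h\rfloor$, define the Euler--Maruyama process
\[
  Z_t=X_0+\int_0^t a(Z_{\underline s})\,ds
  +\int_0^t b(Z_{\underline s})\,dW_s,\qquad t\in[0,T],
\]
and the stopping time $\tau:=\inf(\{t\colon X_t\notin K\}\cup\{T\})$. Then
\begin{equation*}
\begin{split}
  X_{t\wedge\tau}-Z_{t\wedge\tau}
  &=\int_0^t\one_{\{s<\tau\}}\big(a(X_s)-a(Z_{\underline s})\big)\,ds
\\
  &\quad+\int_0^t\one_{\{s<\tau\}}\big(b(X_s)-b(Z_{\underline s})\big)\,dW_s .
\end{split}
\end{equation*}
Because $a$ and $b$ are bounded, the function
$f(t):=\E[\sup_{s\le t\wedge\tau}\|X_s-Z_s\|^2]$ is bounded and
$\E[\|Z_s-Z_{\underline s}\|^2]\le Ch$. The Cauchy--Schwarz inequality, Doob's
$L^2$-inequality and It\^o's isometry give
\[
  f(t)\le C\int_0^t\E\big[\one_{\{s<\tau\}}\|X_s-Z_{\underline s}\|^2\big]\,ds
  \le C\int_0^t f(s)\,ds+Ch .
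\]
Hence $f(T)\le Ch$ by Gronwall's lemma, and the probability of the event
$B_N:=\{\sup_{t\le\tau}\|X_t-Z_t\|\le\varepsilon\}$ tends to $1$.

Let $A_K$ be the event that $X_t\in K$ for all $t\in[0,T]$, and let $N$ be so
large that $\diam(K')\le1/h$. On $A_K\cap B_N$ we have $\tau=T$, and $Z$ stays
in $K'$, where $a=\bar\mu$ and $b=\bar\sigma$. On this event the increments
\[
  Z_{(n+1)h}-Z_{nh}
  =\bar\mu(Z_{nh})\,h+\bar\sigma(Z_{nh})\big(W_{(n+1)h}-W_{nh}\big)
\]
have length at most $\diam(K')$, so $\Pi_h$ leaves them unchanged. Induction
shows that $Y^N_n=Z_{nh}$ for all $n$, and consequently
\[
  \mathcal E_N\le\varepsilon+\sup_{|t-s|\le h}\|X_t-X_s\|
  \qquad\text{on }A_K\cap B_N .
\]
The paths of $X$ are uniformly continuous and $\varepsilon<\delta$, so
$\limsup_{N\to\infty}\P[\mathcal E_N>\delta]\le1-\P[A_K]$. Every path of $X$
has compact range in $D$, and hence $\P[A_K]\to1$ along a compact exhaustion
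of $D$. This proves Lemma~\ref{lem:prob}.
\end{proof}

\subsection{Strong convergence}
It remains to integrate the tail bound.

\begin{theorem}[Uniform strong convergence]
\label{thm:main}
In the setting \eqref{eq:SDE}--\eqref{eq:scheme}, assume that
$\E[V(X_0)]<\infty$ and let $r\in(0,\infty)$ satisfy
\[
  r\le\frac{p}{2\max(1,2\gamma_0,3\gamma_1)}
  \qquad\text{and}\qquad
  \sup_{x\in\R^d}\frac{\|x\|^r}{V(x)}<\infty .
\]
Then, for all $q\in(0,r)$,
\begin{equation}
\label{eq:main}
  \E\Big[\sup_{t\in[0,T]}\|X_t\|^q\Big]<\infty
  \quad\text{and}\quad
  \lim_{N\to\infty}\E\Big[\sup_{t\in[0,T]}\|X_t-\bar Y^N_t\|^q\Big]=0 .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X^*:=\sup_t\|X_t\|$. The triangle inequality and Lemma~\ref{lem:tail} give
$\P[X^*>2R]\le CR^{-r}+\P[\mathcal E_N>R]$ for all $R\in(0,\infty)$. Letting
$N\to\infty$ and using Lemma~\ref{lem:prob}, we get $\P[X^*>2R]\le CR^{-r}$.
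As $q<r$, this implies the first assertion. Since
$\mathcal E_N\le X^*+\sup_t\|\bar Y^N_t\|$, we also obtain
$\P[\mathcal E_N>R]\le CR^{-r}$. Thus the integrand in
\[
  \E\big[\mathcal E_N^{\,q}\big]=\int_0^\infty qR^{q-1}\,\P[\mathcal E_N>R]\,dR
\]
is bounded by the integrable function $qR^{q-1}\min(1,CR^{-r})$. It tends to
zero pointwise by Lemma~\ref{lem:prob}, and dominated convergence proves
Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}[The theorem of Hutzenthaler and Jentzen]
\label{cor:HJ}
In the setting \eqref{eq:SDE}--\eqref{eq:scheme}, assume that
$\E[\|X_0\|^p]<\infty$. Then \eqref{eq:HJ} holds for every $q\in(0,\infty)$
which satisfies \eqref{eq:HJrange}.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:HJ}]
Inequality \eqref{eq:shift} with $x=0$ gives $\E[V(X_0)]<\infty$. Since
$2\gamma\le2\gamma_1+4\max(\gamma_0,\gamma_1,1/2)$, condition
\eqref{eq:HJrange} shows that Theorem~\ref{thm:main} applies with every $r>q$
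close enough to $q$. Finally, \eqref{eq:main} implies \eqref{eq:HJ}.
\end{proof}

We add a comment on why Lemma~\ref{lem:prob} was proved directly.
In~\cite{HJ} it is deduced from Theorem~3.3, which concerns all schemes that
are consistent in the first-moment sense of Definition~3.1 there. As stated in
the arXiv version, that theorem needs a stronger hypothesis. To see this, take
$d=m=1$, $\mu=\sigma=0$, $X\equiv0$ and the increment function
$\phi(x,h,y)=\sgn(y)\one_{\{|y|\le h^{3/2}\}}$. Then $\E[\phi(x,h,W_h)]=0$ and
$\E[|\phi(x,h,W_h)|]\sim h\sqrt{2/\pi}=o(\sqrt h)$, so $\phi$ is consistent.
Yet the scheme makes a step of size one with probability tending to
$1-\exp(-T\sqrt{2/\pi})>0$. Corollary~\ref{cor:HJ} shows that Theorem~3.15
of~\cite{HJ} is not affected.

\section{An example}
\label{sec:ex}

The range of exponents matters when the solution has only finitely many
moments. Let $\alpha,\beta\in(0,\infty)$ with $\alpha\ge\beta^2$, let
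$\theta\in[0,\infty)$, and consider the variance process of the $3/2$
stochastic volatility model,
\[
  dX_t=\big(\theta X_t-\alpha X_t^2\big)\,dt+\beta X_t^{3/2}\,dW_t ,
\]
on $D=(0,\infty)$ with a deterministic initial value. Extend both coefficients
by zero, and put $p:=1+2\alpha/\beta^2\ge3$ and $V(x):=1+|x|^p$. Then
$(\mathcal GV)(x)=p\,\theta\max(x,0)^p$, and
\eqref{eq:V}--\eqref{eq:growth} hold with $\gamma_0=\gamma_1=1$.
Theorem~\ref{thm:main} yields \eqref{eq:main} for all $q\in(0,p/6)$, whereas
Subsection~4.10.3 of~\cite{HJ} yields \eqref{eq:HJ} for $q<p/6-1/2$. For mean
square convergence of the scheme \eqref{eq:scheme}, the sufficient condition
$\alpha>7\beta^2$ is thereby relaxed to $\alpha>\frac{11}{2}\beta^2$. We do not
claim that this range is optimal.

\end{document}
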